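# Network Creation Games: Constant Anarchy Below the Tree Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the network creation game of Fabrikant et al. (PODC'03), in which $n$ agents buy edges at price $\alpha$ and pay the sum of their distances. The price of anarchy is known to be constant for $\alpha>(1+\delta)n$ and every fixed $\delta>0$, and it was recently shown to be unbounded for certain $\alpha=o(n)$. The known techniques for expensive edges stop at $\alpha=n$, the conjectured threshold above which all equilibria are trees. We show that efficiency persists below this threshold: there is an absolute constant $\varepsilon>0$ such that the price of anarchy is constant for all $\alpha\ge(1-\varepsilon)n$. In fact, every equilibrium in this range becomes a forest after removing a constant number of agents. Exact stability is essential. For $\alpha=cn$ with $2/3\le c\le1$, there are networks in which no agent can save more than $o(n)$, although the social cost is $2^{\Omega(\sqrt{\log n})}$ times the optimum.

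## 1 Introduction

Network creation games model networks that are built by their own users without central control. The main question about them is how much this lack of coordination costs. For the game of Fabrikant et al. [8], the price of anarchy was long conjectured to be constant. Alimi et al. [2] recently refuted this with equilibria whose edge price is sublinear in the number of agents. The task is now to find the prices at which selfish behavior is harmless. For linear prices $\alpha=cn$, this question was raised by Schlegel [13] and left open in [2] for all $0<c\le1$.

There is a natural reason to expect the transition at $c=1$. An agent who replaces two of her edges by one edge to a central agent saves $\alpha$ and, under suitable conditions, loses at most $n$ in distance cost. This move underlies the sharpest results for expensive edges, and it is useless for $\alpha<n$. Moreover, equilibria with cycles appear already at $\alpha=n-3$ [10]. We show that the transition is nevertheless not at $c=1$.

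**Our Approach.** We combine global moves with the local moves studied by Cord-Landwehr and Lenzner [5]. Global moves show that, in the cyclic part of a large equilibrium, almost every owner of two edges has no other neighbors. Such an agent acts as a subdivided edge, and these subdivided edges essentially form a forest. Counting then forces many agents of degree three or four. We rule these out by deletions and by swaps to agents within distance four.

**Model and Notation.** There is a set $V$ of $n$ agents. Agent $u$ chooses $S_u\subseteq V\setminus\{u\}$ and buys an undirected edge to each member of $S_u$. In the resulting network $G$ her cost is
$$\alpha|S_u|+\sum_{v\in V}d_G(u,v).$$
The network is in *Nash Equilibrium* (NE) if no agent can decrease her cost by changing her strategy. An NE is connected, and each of its edges has one owner. The *social cost* is the sum of all agents' costs. The *Price of Anarchy* (PoA) is the largest ratio of the social cost of an NE to the minimum social cost.

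**Known Results.** Demaine et al. [6] bounded the PoA by $2^{O(\sqrt{\log n})}$, and by a constant for $\alpha\le n^{1-\delta}$ with fixed $\delta>0$. The equilibria of Alimi et al. [2] have ratio $\Omega(\sqrt{\log n/\log\log n})$ and $\alpha=o(n)$.

The *tree conjecture* states that every NE is a tree for $\alpha>n$. A series of papers [1, 12, 10, 4, 7] established this for $\alpha>2n$. Closest to our work, Àlvarez and Messegué [3] proved a constant PoA for $\alpha>(1+\delta)n$ by bounding the size of biconnected components. Their bound depends on $\delta>0$.

We use three published facts.

- **(K1)** For $\alpha>4n$ every NE is a tree [4]. A tree NE costs less than five times the optimum [8].
- **(K2)** For $\alpha\ge2$, an NE of diameter $D$ costs $O(D)$ times the optimum [8].
- **(K3)** Every NE has at most one non-trivial 2-edge-connected component [11].

We also borrow several ideas. The move that trades two edges for one is standard [3, 4], and degree counting in the cyclic part goes back to [12]. Our ball-growth estimate adapts [6]. Copying another agent's neighborhood, as in Lemma 8, is also discussed in [2].

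**Our Contribution.** In Section 2 we state a structure theorem for $\alpha\ge(1-\varepsilon)n$ and deduce a constant PoA. This answers the question from [2, 13] for all $c\in[1-\varepsilon,1]$. Sections 3 and 4 prove the structure theorem. In Section 5 we show that the PoA bound fails for equilibria with additive error $o(n)$, so no argument that tolerates such an error can prove it. We do not compute $\varepsilon$, and we do not settle the tree conjecture.

## 2 The Quality of Equilibria with Expensive Edges

Let $G$ be an NE with a cycle. By (K3), it consists of a 2-edge-connected graph $H$, the *core*, with trees attached. A *connector* is a core vertex that has exactly two core edges and owns both. Its two neighbors in $H$ are its *heads*. Connectors are pairwise non-adjacent. Two connectors with the same heads are *twins*. The *kernel* $K$ is obtained from $H$ by keeping one connector from each class of twins. A tree has an empty kernel.

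**Theorem 1 (Kernel Bound).** *There are constants $\varepsilon>0$ and $N_0$ such that the kernel of every NE with $\alpha\ge(1-\varepsilon)n$ has at most $N_0$ vertices.*

This yields our main result.

**Theorem 2 (PoA Upper Bound).** *For $\alpha\ge(1-\varepsilon)n$, every NE becomes a forest after removing at most $N_0$ agents, and $\mathrm{PoA}=O(1)$. If also $\alpha\le4n$, then every NE has diameter $O(1)$.*

*Proof.* Every cycle contains a core vertex that is not a connector, and all such vertices lie in $K$. This proves the first claim.

By (K1) we may assume $\alpha\le4n$. Remove these vertices and a centroid of the largest remaining tree. The removed set $S$ has at most $N_0+1$ vertices, and every component of $G-S$ has at most $n/2$ vertices. Hence every agent $y\notin S$ has shortest paths to at least $n/(2|S|)$ agents through a single $z\in S$. Since buying $yz$ does not help her, $d(y,z)\le8|S|+1$.

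So $|S|$ balls of radius $8|S|+1$ cover $G$, and the diameter is at most $|S|(16|S|+3)$. Now apply (K2), noting that $\alpha\ge2$ if $n\ge3$ and $\varepsilon\le1/3$. ∎

## 3 Local and Global Moves

Suppose that Theorem 1 is false. Then there is a sequence of equilibria with $\alpha/n\ge1-o(1)$ and $N:=|V(K)|\to\infty$. By (K1), $\alpha\le4n$. We work with this sequence until the end of Section 4. All asymptotic bounds are uniform over the vertices and edges concerned. *Almost all* means all but $o(N)$, and *whp* means with probability $1-o(1)$. Omitted proofs are in Appendix A.

For $x\in H$, let $w(x)$ be the fraction of agents in the tree attached at $x$, including $x$. Let $t$ be a random core vertex with distribution $w$, and put
$$h_x=d(x,t),\qquad \varphi(x)=\mathbb E h_x,\qquad \mu=\min_{x\in H}\varphi(x)=\varphi(r).$$
If $x$ changes only edges within the core, her distance cost changes by $n$ times the change in her expected distance to $t$. We call $x$ *central* if $\varphi(x)\le\mu+o(1)$.

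We write $x\succ y$ for the event $h_x>h_y$. A core neighbor $y$ of $x$ is an *exit* of $x$ if $x\succ y$. We write $x\to y$ if $x$ owns the core edge $xy$, and call $x$ an *in-neighbor* of $y$. From now on, ownership refers to core edges only. Finally, $D=\operatorname{diam}(H)$.

### 3.1 Moves of a Single Edge

For an edge $e=x\to y$, let $\lambda_e=d_{H-e}(x,t)-h_x$ be the loss from deleting $e$. Let $A_e$ be the event $\lambda_e>0$, that is, the event that $y$ is the only exit of $x$. Since deleting $e$ does not help $x$,
$$\mathbb E\lambda_e\ge1-o(1).\tag{1}$$
If $e$ lies on a cycle of length $\ell$, then $\lambda_e\le\ell-2$. Every core edge lies on a cycle of length at most $2D+1$. Hence
$$\mathbb P(A_e)\ge\frac1{3D}.\tag{2}$$
The events $A_e$ for the edges of one owner are disjoint, so nobody owns more than $3D$ edges. Since swapping $e$ to a core vertex $z\ne x$ does not help $x$,
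$$\mathbb E\min\{\lambda_e,\;1+d_{H-e}(z,t)-h_x\}\ge0.\tag{3}$$
We often use that all shortest paths from $z$ to $t$ avoid $x$ when $h_z<h_x+d(z,x)$.

**Lemma 3.** *Let $e=p\to v$, and let $x\ne p$ be a core neighbor of $v$. Then $\mathbb P(p\succ v\succ x)\le\mathbb P(A_e,\;x\succ v)$. In particular, $\mathbb P(p\succ v\succ x)\le\frac12\mathbb P(p\succ v)$.*

*Proof.* Let $p$ swap $e$ to $x$. On $p\succ v$, the vertex $x$ has a shortest path to $t$ that avoids $p$. So $p$'s distance changes by at most $h_x-h_v$ on this event. It can increase only on $A_e$. Apply (3). ∎

A deletion can cause a large loss for a few targets. The next lemma says that this matters for few edges.

**Lemma 4.** *We have $D=N^{o(1)}$. Moreover, for every $\delta=o(1)$, almost all edges $e$ of $K$ satisfy $\mathbb E[\lambda_e\mathbf 1_B]\le\delta^{1/4}$ for all events $B$ with $\mathbb P(B)\le\delta$.*

### 3.2 Moves of Several Edges

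Put $\theta=N^{-1/2}$ and $M=(D+1)/\theta$. By Lemma 4, $D\theta=o(1)$ and $DM=o(N)$. For each $z\in H$ fix a breadth-first search tree of $H$ rooted at $z$. Call $u$ *$z$-light* if its subtree has weight at most $\theta$. The subtree weights sum to at most $D+1$, so at most $M$ vertices are not $z$-light.

**Lemma 5.** *Let $u$ own a set $X$ of two or three edges. Let $Z$ consist of one or two core vertices, and let $u$ be $z$-light for all $z\in Z$. Then*
$$\mathbb E\min\Big\{d_{H-X}(u,t),\;1+\min_{z\in Z}h_z\Big\}\ge\varphi(u)+(|X|-|Z|)\frac\alpha n-o(1).$$

Taking $Z=\{r\}$ shows that an $r$-light vertex owns at most two edges, and that it is central if it owns two. The other vertices own at most $3DM=o(N)$ edges in total. So any $o(N)$ vertices own $o(N)$ edges.

**Lemma 6.** *Let $u$ be $r$-light with $u\to v$ and $u\to v'$. Suppose that whp $v$ or $v'$ is an exit of $u$. Then $v$ and $v'$ are central, and each of the events $v\succ u\succ v'$ and $v'\succ u\succ v$ has probability $\frac12+o(1)$. This applies to every $r$-light connector.*

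*Proof.* Since $u$ is central, $h_v-h_u$ and $h_{v'}-h_u$ both have expectation at least $-o(1)$. Whp one of them equals $-1$, so their sum is at most $0$. Hence their sum is whp $0$, and both expectations are $o(1)$. An $r$-light connector has an exit unless $t=u$, which has probability at most $\theta$. ∎

**Lemma 7.** *Only $o(N)$ core vertices own two edges without being connectors.*

*Proof.* It suffices to consider the set $Y$ of such vertices that are $r$-light. For $y\in Y$, let $F_y$ be the distance from $y$ to $t$ after deleting her two edges. If $z$ is central and $y$ is $z$-light, then Lemma 5 gives
$$\mathbb E(1+h_z-F_y)^+=o(1).\tag{4}$$

Assign a central vertex $z_y$ to each $y\in Y$, and let $E_y$ be the event $F_y\le h_{z_y}$. We claim that $\mathbb P(E_y)=o(1)$ for almost all $y$. On $E_y\cap E_{y'}$ we have
$$(1+h_{z_{y'}}-F_y)+(1+h_{z_y}-F_{y'})\ge2.$$
For all but $2MN=o(N^2)$ pairs $(y,y')$, the bound (4) applies to both summands and gives $\mathbb P(E_y\cap E_{y'})=o(1)$. Thus $\mathbb E(\sum_y\mathbf 1_{E_y})^2=o(N^2)$. It follows that $\sum_y\mathbb P(E_y)=o(N)$, which proves the claim.

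First take $z_y=y$. For almost all $y$, whp $F_y>h_y$, so one of her own edges $y\to v$, $y\to v'$ leads to an exit. Lemma 6 applies, so $v$ and $v'$ are central and whp $\max\{h_v,h_{v'}\}=h_y+1$. Now use the claim with $z_y=v$ and with $z_y=v'$. For almost all $y$, whp $F_y>h_y+1$.

Let $x$ be an in-neighbor of such a $y$. Then whp $x\succ y$, since $h_x\le h_y$ implies $F_y\le h_y+1$. So $x$ is not central. For almost all $y$, the vertex $x$ is $r$-light, and therefore $x\to y$ is her only own edge. Hence $x$ has an in-neighbor $p\in K$. By Lemma 3,
$$\mathbb P(p\succ x\succ y)\le\mathbb P(y\succ x)=o(1).$$
Thus $\mathbb P(A_{px})\le\mathbb P(p\succ x)=o(1)$. By (1) and Lemma 4, there are only $o(N)$ such edges $px$. Different vertices $y$ give different edges, so $|Y|=o(N)$. ∎

### 3.3 The Forest of Connectors

Let $W$ be the set of core vertices that are not connectors. We regard each connector of $K$ as an edge between its heads, which lie in $W$.

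If there are connectors, let $s$ minimize $\psi(u)=\varphi(u)+2w(u)$ among all connectors of $H$. We may choose $K$ to contain $s$. Define the *level* of $x$ as $\operatorname{lev}(x)=d(s,x)$.

**Lemma 8.** *After discarding at most one connector, the connectors of $K$ form a rooted forest $F$ on $W$ with the following property. Let the connector $u$ join a parent $x$ with $\operatorname{lev}(x)\ge2$ to its child $y$. Then $\operatorname{lev}(y)=\operatorname{lev}(x)+2$, and $u$ is the only core neighbor of $y$ on level $\operatorname{lev}(y)-1$.*

*Proof.* We may assume that there are connectors. We start with the following observation.

$(\ast)$ *Let $s'$ minimize $\psi$, and let $u\ne s'$ be a connector. If both heads of $u$ have shortest paths to $s'$ that avoid $u$, then $d(s',u)=2$ and $u$ also minimizes $\psi$.*

Indeed, removing $u$ changes no distance from $s'$ to another core vertex. Let $u$ move her two edges to the heads of $s'$. She is then at distance $2$ from $s'$, and no farther than $s'$ was from any third core vertex. Hence $\varphi(u)\le\varphi(s')-w(u)d(s',u)+2w(s')$, that is,
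$$\psi(u)\le\psi(s')-(d(s',u)-2)w(u).$$
This proves $(\ast)$.

The vertices on level $1$ are the heads $s_1,s_2$ of $s$. Make $s_1$ the parent of $s_2$. Every connector of $K$ on level $2$ has exactly one head on level $1$. This head is the parent, and the other head, on level $2$ or $3$, is the child.

For a connector $u$ on level at least $3$, observation $(\ast)$ gives a head all of whose shortest paths to $s$ pass through $u$. This head is the child. It has level $\operatorname{lev}(u)+1\ge4$, and $u$ is its only neighbor on the preceding level. The other head has level $\operatorname{lev}(u)-1$ and is the parent.

Apart from the edge $s$, levels increase from parents to children. A vertex has two parents only if connectors join it to both $s_1$ and $s_2$. Suppose there are two such vertices $v,v'$. Let $u$ be the connector between $s_1$ and $v$, and $u'$ the one between $s_2$ and $v'$. By $(\ast)$, applied to $s$ and $u'$, the connector $u'$ minimizes $\psi$. We have $d(u',u)\ge3$, while both heads of $u$ are within distance $3$ of $u'$. So their shortest paths to $u'$ avoid $u$, contradicting $(\ast)$.

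Thus at most one vertex has two parents, and we discard one of its two parent connectors. ∎

## 4 The Size of the Kernel

From now on, degrees are taken in $K$. A vertex $x\in K$ has an exit in $K$ unless $t=x$ or $t$ is a removed twin adjacent to $x$. The probabilities of these events sum to at most $2$ over all $x$.

Call a vertex of $K$ *exceptional* if at least one of the following holds:

- it is not $r$-light;
- it owns two edges without being a connector;
- it has no exit in $K$ with probability more than $\theta$;
- it is on level $1$ or is a head of the discarded connector;
- it is a connector and $K$ has at most $2M$ connectors.

There are $o(N)$ exceptional vertices. Call a vertex *regular* if no directed path in $K$ of length at most $3$ leads to it from an exceptional vertex. This includes paths of length $0$. Since $o(N)$ vertices own $o(N)$ edges, almost all vertices are regular.

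**Lemma 9.**

1. *A non-exceptional $x\in W$ owns at most one edge and has degree at least $3$.*
2. *If $x$ is a head of a non-exceptional connector and $e=x\to y$, then $\mathbb P(A_e)\le\frac14+o(1)$. In particular, $e$ lies on no cycle of length at most $5$.*
3. *If there is a non-exceptional connector, then $\mathbb E\min\{h_z,h_{z'}\}\ge\mu-1-o(1)$ for all $z,z'\in H$.*
4. *If $x,x'$ are the ends of a path of three non-exceptional edges of $F$, then whp $|h_x-h_{x'}|=2$.*

*Proof.* (1) The first claim follows from the definition and Lemma 5. So $x$ has an in-neighbor $p\in K$. If $\deg(x)\le2$, then Lemma 3 gives $\mathbb P(p\succ x)\le\theta+\frac12\mathbb P(p\succ x)$. This contradicts (2).

(2) Let $u$ be the connector. On $A_e$ it is not an exit of $x$. By Lemmas 6 and 3,
$$\mathbb P(A_e)\le\mathbb P(u\succ x\succ y)+o(1)\le\tfrac14+o(1).$$
On a cycle of length at most $5$ we would have $\mathbb E\lambda_e\le\frac34+o(1)$, contradicting (1).

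(3) There are more than $2M$ connectors, so one of them is both $z$-light and $z'$-light. Apply Lemma 5 to it with $Z=\{z,z'\}$.

(4) By Lemma 6, $x$ and $x'$ are central, and whp $|h_x-h_{x'}|\in\{2,6\}$. By part 3,
$$\mathbb E|h_x-h_{x'}|=\varphi(x)+\varphi(x')-2\,\mathbb E\min\{h_x,h_{x'}\}\le2+o(1).\qquad∎$$

### 4.1 Agents of Degree Three

**Lemma 10.** *Let $v$ be non-exceptional with exactly three neighbors $p,x,y$ in $K$, where $p\to v$. Put $\beta=\mathbb P(p\succ v)$. Then*
$$\mathbb P(p\succ v\succ x)=\tfrac\beta2+o(1),\qquad\mathbb P(A_{pv})=\beta-o(1),\qquad\mathbb P(p\succ v\succ y,\;x\succ v)\ge\tfrac\beta2-o(1).$$
*The same holds with $x$ and $y$ exchanged.*

*Proof.* Up to probability $\theta$, the event $p\succ v$ is covered by $p\succ v\succ x$ and $p\succ v\succ y$. Each has probability at most $\beta/2$ by Lemma 3. This gives the first claim.

Again by Lemma 3, each of $A_{pv}\cap\{x\succ v\}$ and $A_{pv}\cap\{y\succ v\}$ has probability at least $\beta/2-o(1)$. Up to probability $\theta$, the first event implies $v\succ y$ and the second implies $v\succ x$. So they are almost disjoint, and the other two claims follow. ∎

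A *cubic owner* is a vertex of $W$ that has degree $3$ and owns an edge. It is adjacent to at most two connectors of $K$. We first treat the case of one connector.

**Lemma 11.** *Let $v$ be a regular cubic owner with exactly one adjacent connector, and let $x\in W$ be its other in-neighbor. Then $x$ has no adjacent connector. If $\deg(x)=3$, then neither do the two in-neighbors of $x$.*

*Proof.* Let $u$ be the connector, $v'$ its other head, and $v\to z$. All vertices up to three directed steps before $v$ are non-exceptional.

Lemmas 6 and 10, with $p=u$, give $\mathbb P(x\succ v\succ z)\ge\frac14-o(1)$. By Lemma 3, $\beta:=\mathbb P(x\succ v)\ge\frac12-o(1)$. By Lemma 10, $\mathbb P(A_{xv})\ge\frac12-o(1)$. Lemma 9(2) now shows that $x$ has no adjacent connector.

Suppose that $\deg(x)=3$ and that an in-neighbor $p$ of $x$ has an adjacent connector. Lemmas 9(2) and 10 give $\mathbb P(p\succ x\succ v)\le\frac18+o(1)$. Let $x$ swap her edge from $v$ to $v'$.

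On $x\succ v\succ u$, which has probability $\beta/2+o(1)$, she gains $2$ unless $t=u$. On the rest of $x\succ v$ she loses at most $2$, by the route through $v',u,v$. She loses at most $1$ there unless $p\succ x$, by the route through $p$. Her expected change is therefore at most
$$-\beta+\tfrac\beta2+\tfrac18+o(1)\le-\tfrac18+o(1),$$
contradicting (3). ∎

Now we turn to two connectors.

**Lemma 12.** *Consider the regular cubic owners $a$ that have a parent $b$ and a child $c$ in $F$, where $b$ has another neighbor in $F$. For almost all such $a$, the child $c$ has degree at least $4$ and owns no edge.*

*Proof.* Different vertices $a$ have different children, so we may assume that $c$ is non-exceptional.

We may also assume that a non-exceptional edge of $F$ joins $b$ to some $g\ne a$ with $\operatorname{lev}(g)\le\operatorname{lev}(a)$. Indeed, if $\operatorname{lev}(b)\ge2$, then all neighbors of $b$ in $F$ satisfy the level bound. The assumption then fails only if $b$ has an exceptional edge and $ab$ is its only non-exceptional edge, which happens $o(N)$ times. For each of the two vertices $b$ on level $1$, it fails for at most one $a$.

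Since $\operatorname{lev}(a)\ge2$, Lemma 8 shows that $a$ is the only vertex of level at most $\operatorname{lev}(a)$ within distance $2$ of $c$. Hence $d(g,c)\ge3$.

By Lemmas 6 and 10, the pair $(h_b-h_a,\,h_c-h_a)$ takes each of the four values $(\pm2,\pm2)$ with probability $\frac14+o(1)$. Let $U$, $U'$ and $Q$ be the events that it equals $(2,-2)$, $(-2,2)$ and $(-2,-2)$, respectively. Since $a$ is central,
$$\mathbb E\min\{h_b,h_c\}=\mu-1+o(1).$$
Let $y$ be a neighbor of $c$. Replacing $c$ by $y$ in this minimum changes it by $h_y-h_c$ on $U$. It lowers the minimum on $Q\cap\{c\succ y\}$, and it does not raise it when $h_b\le h_c$. By Lemma 9(3),
$$\mathbb E[(h_y-h_c)\mathbf 1_U]\ge\mathbb P(Q,\;c\succ y)-o(1).\tag{5}$$

Suppose that $\deg(c)=3$. On $U\cup Q$, the connector to $a$ is not an exit of $c$. So, up to probability $\theta$, one of the other two neighbors is an exit. Summing (5) over these two neighbors gives $o(1)\ge\frac14-o(1)$, a contradiction. Thus $\deg(c)\ge4$.

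Suppose now that $e=c\to y$. Put $p=\mathbb P(U,\,c\succ y)$ and $q=\mathbb P(Q,\,c\succ y)$. Then (5) gives $2p+q\le\frac14+o(1)$. Let $c$ swap $e$ to $b$. She can lose only on $A_e$, which is disjoint from $h_c=h_a+2$.

- On $U'$ she gains $3$.
- On $Q\cap A_e$ she loses at most $1$, because $h_b=h_c$.
- On $U\cap A_e$, Lemma 9(4) gives $h_g=h_c+2$ outside an event of probability $o(1)$. As $d(g,c)\ge3$, shortest paths from $g$ then avoid $c$. The route through $b$ and $g$ loses at most $5$.

The remaining cases have probability $o(1)$ and loss at most $\lambda_e$. By Lemma 4 they contribute $o(1)$ for almost all $e$. The expected change is then at most
$$-\tfrac34+5p+q+o(1)\le-\tfrac34+\tfrac58+o(1)<0,$$
contradicting (3). ∎

### 4.2 Counting Degrees

Call $x\in W$ *typical* if it is regular and is not one of the $o(N)$ vertices excluded in Lemma 12. A *defect* is a vertex of $W$ that is a root of $F$ or is not a typical owner of degree $4$.

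**Lemma 13.** *We have $|W|\ge N/2$, and the degrees of all defects sum to $o(N)$.*

*Proof.* Let $\tau$ be the number of trees of $F$, counting isolated vertices. Let $m$ be the number of connectors in $K$, and $\operatorname{out}(x)$ the number of edges owned by $x$. Lemma 8 gives $m\le|W|-\tau+1$, so $N\le2|W|$. Moreover, $\sum_{x\in W}\deg(x)=2m+2\sum_{x\in W}\operatorname{out}(x)$. Therefore
$$2\tau+\sum_{x\in W}\big(\deg(x)-2-2\operatorname{out}(x)\big)\le2.\tag{6}$$

Give each tree the charge $2$, and give each $x\in W$ its summand in (6). The non-typical vertices together have their degree sum minus $o(N)$. A typical cubic owner has charge $-1$, and a typical owner of degree $4$ has charge $0$. Every other typical vertex $x$ has charge at least $\deg(x)/5$.

Each typical cubic owner $v$ now receives $5/4$, depending on its number of adjacent connectors.

- *No connector.* It is paid by its own tree $\{v\}$.
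- *One connector.* Let $x$ be as in Lemma 11. If $\deg(x)\ge4$, the tree $\{x\}$ pays. Otherwise $x$ and its two in-neighbors are isolated in $F$, and each of these three trees pays $5/12$.
- *Two connectors.* If $v$ is a root, or its parent has no other neighbor in $F$, then its own tree pays. Otherwise its child pays, which by Lemma 12 has degree at least $4$ and owns no edge.

A tree with more than one vertex pays at most once. A tree $\{y\}$ pays at most once under the second rule, since the recipient is the first vertex with an adjacent connector on the unique directed path from $y$. If it also pays under the first rule, then $\deg(y)=3$, and it pays at most $5/4+5/12$ in total. So every tree keeps at least $1/3$.

A child $c$ pays at most once and keeps $\deg(c)-13/4\ge\deg(c)/12$. Each recipient $v$ ends with $1/4=\deg(v)/12$.

By (6), we get $\tau=o(N)$. We also get that the vertices of $W$ other than typical owners of degree $4$ have degree sum $o(N)$. The remaining defects are roots of degree $4$ and contribute at most $4\tau$. ∎

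### 4.3 Agents of Degree Four

It remains to exclude a kernel in which almost all of $W$ consists of owners of degree $4$. Such a kernel contains long directed walks, and we show that some edge on such a walk is not worth its price.

*Proof of Theorem 1.* All vertices of $K$ other than defects have degree at most $4$. By Lemma 13, almost all vertices of $W$ are therefore at distance more than $250$ from every defect.

Let $x$ be a vertex of $W$ at distance more than $6$ from every defect, and let $e=x\to y$ be its edge. Let $x'$ be the ancestor of $x$ three steps up in $F$. Lemma 8 gives $d(x,x')=6$, and Lemma 9(4) gives $h_{x'}\le h_x+2$ whp. In that case shortest paths from $x'$ avoid $x$, and the route through $x'$ shows $\lambda_e\le8$. By (1) and Lemma 4, almost all of these edges satisfy
$$\mathbb E\min\{\lambda_e,8\}\ge1-o(1).\tag{7}$$

Since degrees away from defects are bounded, we can start far from all defects and from all edges that violate (7). Following owned edges gives a walk $x_1\to x_2\to\dots\to x_{214}$ whose edges $e_i=x_i\to x_{i+1}$ all satisfy (7) and Lemma 9(2). In particular, none of them lies on a cycle of length at most $5$.

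Write $h_i=h_{x_i}$ and $\lambda_i=\min\{\lambda_{e_i},8\}$. For $1\le i\le210$ define
$$g_i=\lambda_i+2\min\{\lambda_i,\,h_{i+2}-h_{i+1}\}+\tfrac34\min\{\lambda_i,\,h_{i+4}-h_{i+1}\}$$
if $x_i\succ x_{i+1}$, and $g_i=0$ otherwise.

On $x_i\succ x_{i+1}$, both $x_{i+2}$ and $x_{i+4}$ have shortest paths to $t$ that avoid $e_i$. For $x_{i+2}$, a path using $e_i$ is longer than the route directly through $x_{i+1}$. For $x_{i+4}$, such a path has length at least $3+h_{i+1}$, because $d(x_{i+4},x_i)\ge2$. Going back along the walk to $x_{i+1}$ is no longer. Hence (3), applied to these two swaps, and (7) give
$$\mathbb Eg_i\ge1-o(1).\tag{8}$$

Now fix $t$, and call $i\le210$ *critical* if $\lambda_i>0$. We claim that
$$\sum_{i=1}^{210}g_i\le\tfrac{15}4\,\#\{\text{critical indices}\}+13.\tag{9}$$
Non-critical indices have $g_i\le0$. Split the critical indices into maximal runs of consecutive indices. Along a run, $h$ decreases by one in each step. This gives the following bounds for the members of a run.

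| Position in the run | last | second last | third last | earlier |
|---|---|---|---|---|
| $h_{i+2}-h_{i+1}\le$ | $1$ | $-1$ | $-1$ | $-1$ |
| $h_{i+4}-h_{i+1}\le$ | $3$ | $1$ | $-1$ | $-3$ |
| $g_i-\frac{15}4+(8-\lambda_i)\le$ | $\frac{17}2$ | $3$ | $\frac32$ | $0$ |

So a run of length $k$ contributes at most
$$\tfrac{15}4k+b_k-\sum_{i\text{ in the run}}(8-\lambda_i),$$
where $b_2=\frac{23}2$ and $b_k\le13$ for all $k$. This suffices for a run that starts at index $1$. For a run that starts at $i\ge2$, we show that it contributes at most $\frac{15}4k$, if necessary together with $g_{i-1}$.

*Case 1: $h_{i-1}\le h_i$.* For $j\le\min\{k,3\}$, the owner of the $j$-th edge of the run can walk back $j$ steps to $x_{i-1}$ and follow a shortest path from there. This path avoids her, since otherwise an edge of the walk would lie on a cycle of length at most $2j-1\le5$. So the first three values of $\lambda$ in the run are at most $1,3,5$.

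For $k=1$ we get $g_i\le1+2+\frac34=\frac{15}4$. For $k=2$ the subtracted sum is at least $12$, and for $k\ge3$ it is at least $15$. In both cases it exceeds $b_k$.

*Case 2: $h_{i-1}>h_i$.* Since $i-1$ is not critical, $x_{i-1}$ has an exit $p\ne x_i$. Shortest paths from $p$ avoid $x_i$. They also avoid $x_{i+1}$, since otherwise $x_{i-1},x_i,x_{i+1},p$ would form a $4$-cycle. So the first two values of $\lambda$ in the run are at most $2,4$. Moreover, $g_{i-1}\le-2$, and $g_{i-1}\le-\frac{17}4$ if $k\ge3$.

For $k=1$ we get $g_{i-1}+g_i\le-2+2+2+\frac32<\frac{15}4$. For $k=2$ we subtract at least $6+4+2>b_2$. For $k\ge3$ we subtract at least $6+4+\frac{17}4>13$.

No index $i-1$ is used for two runs, so (9) holds. By Lemma 9(2), each index is critical with probability at most $\frac14+o(1)$. Taking expectations in (9) and using (8) gives
$$210\le\tfrac{15}{16}\cdot210+13+o(1)=209.875+o(1).$$
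This contradiction proves Theorem 1. ∎

## 5 Exact versus Approximate Equilibria

The copying move in Lemma 8 may save its agent only $O(D)$, while her total cost is at least linear in $n$. The next theorem shows that our PoA bound does depend on such small improvements. The proof is in Appendix B. It adapts the subdivided double covers that Schlegel [13] used for the max-distance game.

**Theorem 14 (Approximate Equilibria).** *Fix $c\in[2/3,1]$. For infinitely many $n$ there is a network with $\alpha=cn$ in which no agent can decrease her cost by more than $o(n)$, and whose social cost is $2^{\Omega(\sqrt{\log n})}$ times the optimum.*

Thus, for $c$ close to $1$, exact equilibria are within a constant factor of the optimum. Approximate equilibria at the same price match the general upper bound of [6] up to the constant in the exponent.

## 6 Conclusion and Open Problems

The PoA is constant on a range of linear prices that extends strictly below $n$. Equilibria in this range may contain cycles, but a constant number of agents meets all of them. Hence the range of constant PoA is larger, by a linear margin, than the range in which all equilibria are trees.

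The main open problem is to find the infimum of all $c$ for which the PoA is bounded on $\alpha\ge cn$. We have shown that it is smaller than $1$, but our argument gives no useful numerical bound. The tree conjecture also remains open for $n<\alpha\le2n$, because our counting argument says nothing about small kernels. Finally, Lemmas 5 and 8 use moves of several edges, and it would be interesting to know which parts of the structure survive for the greedy agents of [5].

## A Omitted Details from Section 3

*Proof of Lemma 4.* We first bound the growth of balls, following [6]. For an integer $\rho\ge1$, let $f(\rho)\ge1$ be the least number of kernel vertices in a ball of radius $\rho$ in $H$.

Suppose that $16\rho+18<D$, and let $x\in H$. The ball of radius $4\rho$ around $x$ has weight less than $1/2$. Otherwise any core vertex $y$ would save at least $n(d(y,x)-8\rho-1)/2$ by buying $yx$. Since $\alpha\le4n$, this would give $d(y,x)\le8\rho+9$ for all $y$, and so $D\le16\rho+18$.

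Choose a maximal set $Z$ of core vertices at distance $4\rho$ from $x$ with pairwise distances greater than $2\rho$. For every target outside the ball, buying an edge to some $z\in Z$ brings $x$ closer by at least $2\rho-1$. No such purchase is profitable, so $4|Z|\ge(2\rho-1)/2$. The balls of radius $\rho$ around the members of $Z$ are disjoint. Hence
$$f(5\rho)\ge\frac{2\rho-1}8f(\rho).$$
Iterating shows that for every fixed $k$ we have $f(\rho)=\Omega(\rho^k)$ on $1\le\rho\le D$. Since $N\ge f(D)$, this gives $D=N^{o(1)}$.

Next we show that
$$\sum_{e\in E(K)}\mathbb E\lambda_e^2=O(N).\tag{10}$$
Fix $t$ and one shortest path from each kernel vertex to $t$. Let $n_j$ be the number of kernel edges with $\lambda_e\ge j$. Edges with $\lambda_e>0$ have distinct owners, so $n_j\le N$ for $j\ge1$.

Now let $8\le j\le2D$ and $\rho=\lfloor j/8\rfloor$, and let $e=x\to y$ satisfy $\lambda_e\ge j$. Then $d_{H-e}(x,y)\ge j+1$, so there is a vertex $z$ with $d_{H-e}(x,z)=2\rho$. In $H-e$, both ends of $e$ are at distance more than $\rho$ from $z$. The ball of radius $\rho$ around $z$ is therefore the same in $H$ and $H-e$. Each vertex $v$ in this ball has $d_{H-e}(x,v)\le3\rho$.

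Every shortest path from $v$ to $t$ uses $e$, since otherwise $\lambda_e\le3\rho+h_v-h_x\le6\rho<j$. So $e$ is among the first $3\rho+1$ edges of at least $f(\rho)$ of the fixed paths. It follows that $n_jf(\rho)\le(3\rho+1)N$, and thus $n_j=O(N/j^4)$. Since $\sum_e\lambda_e^2=\sum_j(2j-1)n_j$, we obtain (10).

By (10), almost all kernel edges have $\mathbb E\lambda_e^2\le\delta^{-1/2}$. For these edges, the Cauchy–Schwarz inequality gives $\mathbb E[\lambda_e\mathbf 1_B]\le\delta^{1/4}$ whenever $\mathbb P(B)\le\delta$. ∎

*Proof of Lemma 5.* Let $u$ delete $X$ and buy edges to those members of $Z$ that are then not her neighbors. Call the resulting graph on the core vertices $H'$.

We first check that $H'$ is connected. Suppose that the set $Y$ of vertices cut off from $u$ is non-empty. All edges of $H$ that leave $Y$ belong to $X$. For $z\in Z$ we have $z\notin Y$, so $Y$ lies in the subtree of $u$ in the search tree of $z$. Thus $w(Y)\le\theta$. Some edge $e=u\to v$ of $X$ has $v\in Y$, and $A_e$ implies $t\in Y$. Since $D\theta=o(1)$, this contradicts (2).

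We can obtain $H'$ by first adding edges and then deleting at most three edges, each lying on a cycle when it is deleted. Each such deletion at most triples the diameter, so $\operatorname{diam}(H')\le27D$.

With probability at least $1-2\theta$, the target $t$ lies in none of the subtrees of $u$ in the search trees of $Z$. Then the tree paths from $Z$ to $t$ survive, and
$$d_{H'}(u,t)\le\min\Big\{d_{H-X}(u,t),\;1+\min_{z\in Z}h_z\Big\}.$$
The remaining targets contribute at most $54D\theta=o(1)$ to the expectation. The move saves at least $(|X|-|Z|)\alpha$ in edge cost and is not profitable, which proves the lemma. ∎

## B Omitted Details from Section 5

*Proof of Theorem 14.* Lavrov, Loh and Messegué [9] construct, for integers $q>k^2$, a graph $L$ with $m=q^k$ vertices and diameter $d=2^k-1$. From each vertex, all but a fraction $k^2/q$ of the vertices are at distance exactly $d$. We take $q=8^k$ and let $k\to\infty$.

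Form a bipartite graph on $V(L)\times\{0,1\}$ by joining $(x,0)$ to $(y,1)$ whenever $x=y$ or $xy\in E(L)$. The distance from $(x,i)$ to $(y,j)$ is the least integer that is at least $d_L(x,y)$ and has the parity of $i+j$. Subdivide every edge by a connector who owns both halves.

Attach $\lfloor cm^3/2\rfloor$ leaves to each original vertex. Attach $\lfloor(1-c)m^3\rfloor$ leaves to each connector between $(x,0)$ and $(x,1)$. Each leaf edge is owned by its non-leaf end. Then $n\sim m^4$, and the diameter is $O(d)$.

Let $T_0$ and $T_1$ be the sets of leaves at original vertices with second coordinate $0$ and $1$. Let $T_2$ be the set of leaves at connectors. Up to $O(m^{-2})$, these sets contain the fractions $c/2$, $c/2$ and $1-c$ of all agents.

For any fixed agent, all but a fraction $\eta=O(k^2/8^k)$ of the agents are leaves at the distances given below. The entries are relative to the baseline $(2d+2,\,2d+2,\,2d+3)$ for $(T_0,T_1,T_2)$.

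| Agent | $T_0$ | $T_1$ | $T_2$ |
|---|---|---|---|
| connector | $0$ | $0$ | $0$ |
| $(x,0)$ | $1$ | $-1$ | $-1$ |
| $(x,1)$ | $-1$ | $1$ | $-1$ |

The row of a leaf is the row of its neighbor plus $(1,1,1)$.

Consider an improving move. The agent must keep the edges to her own leaves, and she buys $O(d)$ new edges, since her distance cost is $O(dn)$. After the first step, her new shortest paths use only old edges. So an edge to $z$ provides at best the row of $z$ plus $(1,1,1)$. This is $(2,0,0)$, $(0,2,0)$, $(1,1,1)$ or worse.

Targets that do not follow the table for her or for one of her new neighbors account for a gain of at most $O(d^2\eta)n=o(n)$. Up to this error, the possible gains are as follows.

- An original vertex gains at most $cn/2<\alpha$ from any number of new edges.
- A leaf at an original vertex gains at most $cn=\alpha$ from any number of new edges.
- A leaf at a connector gains at most $(1-c/2)n\le\alpha$ from one edge, and at most $n\le2\alpha$ from several edges.
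- A connector cannot improve on $(0,0,0)$. If she keeps only one edge besides those to her own leaves, she saves $\alpha$ and loses at least $\min\{c,1\}n=\alpha$. With no such edge she is disconnected.

So no agent can save more than $o(n)$. The social cost is $\Omega(dn^2)$, while a star costs $O(n^2)$. Since $\log n=\Theta(k^2)$, the ratio is $\Omega(2^k)=2^{\Omega(\sqrt{\log n})}$. ∎
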